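\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\CP}{\mathbf C\mathrm P}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}

\title[Target dimensions of Einstein-Hermitian harmonic mappings]
{Target dimensions of Einstein-Hermitian harmonic mappings of the projective line into quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which complex quadrics receive a full Einstein-Hermitian harmonic map
of the projective line with degree $k$ and Einstein-Hermitian constant $l$.
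We give the complete answer when the degree is even, when the dimension of the
quadric is odd, and when the map is holomorphic. For any other pair $(k,l)$ at
most one dimension is left undecided. We also show that the real standard map
is the only such map into its quadric precisely when $k\le 2l+4$. The method
is to regard points of the moduli space as ordinary differential operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr_n(\R^{n+2})$, $n\ge1$, be the Grassmannian of oriented $n$-planes,
viewed as the complex quadric in $\CP^{n+1}$. A map $f$ into it is
\emph{Einstein-Hermitian} (EH) when its mean curvature operator is a constant
multiple of the identity, and \emph{full} when the two-planes $f(x)^\perp$ span
$\R^{n+2}$. A non-constant EH harmonic map of $\CP^1$ carries two integers, its
degree $k$ and its EH constant $l\ge0$. In the normalisation of \cite{MN} its
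energy density is $4\pi\{2l(|k|+l+1)+|k|\}$, and it is called a
($k$,EH($l$)) harmonic map. Complex conjugation changes the sign of $k$, so
throughout we take
\[ k\ge0,\qquad d=k+2l\ge1,\qquad s=d/2,\qquad m=k-2. \]

Macia \& Nagatomo \cite[Main Theorem 1]{MN}, extending the holomorphic case
$l=0$ of \cite{MNT}, proved that $n\le2d$ for a full ($k$,EH($l$)) harmonic map
of constant K\"ahler angle. They identified the moduli space for $n=2d$ with an
open convex body $\mathcal M_{k,l}$, whose boundary points represent the maps
with $n<2d$. Their theorem does not say which of these smaller values of $n$
occur.

Chi, Xie \& Xu \cite{CXX} described the same maps by complex symmetric matrices,
with no hypothesis on the K\"ahler angle, and took up the existence problem for
$n<2d$. Their general existence theorem concerns $l=0$, where for $k\ge3$ it
provides the values $k+1\le n<2k$. More recently, Jie \& Jiao \cite{JJ1,JJ2}
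showed that every minimal two-sphere of constant curvature in a quadric is
either EH or a pair of Bor\r{u}vka spheres. They leave the algebraic conditions
on the symmetric matrices unsolved. For classifications and examples in low
dimensions, see the introductions of their papers.

Here we determine the values of $n$. One arithmetic function enters the answer.
For odd $k\ge3$ and $l\ge(k-3)/2$ put
\begin{equation}\label{Lambda}
\Lambda(k,l)=\max_{0\le t\le1}\ \prod_{j=0}^{k-3}
\left|1-\frac{(s-t)^2}{(s-j)^2}\right|,
\end{equation}
and let $l_0(k)$ be the least such $l$ with $\Lambda(k,l)\le1$. For example,
$l_0(3)=0$, $l_0(5)=1$ and $l_0(7)=3$. In general
$k-O(\log k)\le l_0(k)\le k-3$ (Lemma \ref{threshold}).

\begin{main}\label{main1}
If $f:\CP^1\to\Gr_n(\R^{n+2})$ is a full ($k$,EH($l$)) harmonic map, then one of
the following holds:
\begin{enumerate}
\item $n=2d$, or $\max\{d,\,4l+5\}\le n<2d$;
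\item $k\ge2$ is even and $n=d-1$;
\item $k\ge3$ is odd, $l\ge l_0(k)$ and $n=4l+4$;
\item $k\ge2l+7$ is odd and $n=d-1$.
\end{enumerate}
Conversely, such a map exists for every triple $(k,l,n)$ in {\rm(1)}, {\rm(2)}
or {\rm(3)}. It exists in case {\rm(4)} if $l=0$ or $k\ge6l+9$. For each
$c>2+2\sqrt2$, it also exists in case {\rm(4)} whenever $k\ge cl$ and $k$ is
large enough in terms of $c$.
\end{main}

Thus the answer is complete if $k$ is even, if $n$ is odd, or if $l=0$. For
instance, for even $k\ge4$ the dimensions that occur are exactly
\[ n=k+2l-1\qquad\text{and}\qquad \max\{k+2l,\,4l+5\}\le n\le 2k+4l, \]
so that a gap of length $2l+5-k$ opens as $l$ grows. We do not settle case (4)
entirely. The undecided triples all have $k$ odd, $l\ge1$,
$2l+7\le k\le6l+7$ and $n=d-1$. The first is $(k,l,n)=(9,1,10)$.

Our second result describes the maps in the extreme cases. For even $k\ge2$,
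the invariant real form of $S^d\C^2$ induces the \emph{real standard map} into
$\Gr_{d-1}(\R^{d+1})$ \cite[\S6]{MN}. Two maps are \emph{image equivalent} if
they differ by an element of $\mathrm O(n+2)$.

\begin{main}\label{main2}\
\begin{enumerate}
\item Let $k\ge2$ be even. If $k\le2l+4$, every ($k$,EH($l$)) harmonic map into
$\Gr_{d-1}(\R^{d+1})$ is image equivalent to the real standard map. If
$k\ge2l+6$, there is a continuum of such maps, even up to image equivalence and
rotations of $\CP^1$.
\item Let $k\ge3$ be odd. Up to image equivalence and rotations of $\CP^1$
there are only finitely many full ($k$,EH($l$)) harmonic maps into
$\Gr_{4l+4}(\R^{4l+6})$. Each is equivariant under a circle of rotations.
\end{enumerate}
\end{main}

In \S2 we attach to each map a differential operator $M$ of order at most $m$,
such that $2d-n$ counts polynomial solutions of $M^*Mu=u$. This gives
$n\ge4l+4$ unless $M$ is a scalar. In \S3 a sign computation with the Wronskian
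shows that equality forces a circle symmetry. Operators with this symmetry are
governed by a single real polynomial, which we use in \S4 and \S5 to construct
maps. The main theorems are deduced in \S6, and \S7 applies them to holomorphic
curves and to minimal two-spheres of constant curvature.

\section{EH harmonic maps and differential operators}

Realise $W=S^d\C^2$ as the polynomials in $z$ of degree at most $d$, with
unitary basis $e_i=\binom di^{1/2}z^i$. Writing $\partial=d/dz$, the Lie
algebra $\mathfrak{sl}_2(\C)$ acts through the operators $v\partial-sv'$, where
$v$ is a polynomial of degree at most two. (This classical realisation is
familiar from quasi-exactly solvable equations \cite{Tur}.) We use the basis
$X,Y,H$ given by
\[ Xz^i=(d-i)z^{i+1},\qquad Yz^i=iz^{i-1},\qquad Hz^i=(i-s)z^i. \]
On $W$ we have $X^*=Y$ and $H^*=H$. Put $T_a=X^a$ and $T_{-a}=Y^a$ for $a\ge0$.
An operator has \emph{weight} $a$ if it sends each $z^i$ to a multiple of
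$z^{i+a}$.

Let $\Hh_j$ be the span of the differential operators $\xi^j$, with
$\xi\in\mathfrak{sl}_2(\C)$ nilpotent, and define
\[ \E_m=\Hh_m+\Hh_{m-2}+\Hh_{m-4}+\cdots, \]
with $\E_m=0$ for $m<0$. The group $\SU(2)$ acts on $\E_m$ by conjugation. We
refer to this action as \emph{rotation}. Note that $m\equiv d\pmod2$ and $m<d$.

\begin{lemma}\label{operators}
Let $m\ge0$.
\begin{enumerate}
\item The action on $W$ identifies $\E_m$ with the submodule
$S^{2m}\C^2\oplus S^{2m-4}\C^2\oplus\cdots$ of $\mathrm{End}\,W$. A non-scalar
element of $\E_m$ has order between $1$ and $m$.
\item The elements of weight $a$ in $\E_m$ are the operators
$T_a\,p(H+\frac a2)$, where $p$ is a complex polynomial with
\[ \deg p\le m-|a|,\qquad p(-x)=(-1)^{m-a}p(x). \]
The adjoint of this operator is $T_{-a}\,\bar p(H-\frac a2)\in\E_m$.
\item For $m\ge1$, each $M\in\E_m$ has the form
\[ M=\mu\,\partial^m+\tfrac12(m-1-d)\,\mu'\,\partial^{m-1}+\cdots. \]
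The polynomial $\mu$ transforms under rotations as a binary form of degree
$2m$. The corresponding coefficient of $M^*$ is
$\mu^*(z)=(-1)^mz^{2m}\overline{\mu(-1/\bar z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\Hh_j$ is generated by the lowest weight vector $Y^j$, so it is
isomorphic to $S^{2j}\C^2$. Its elements of order less than $j$ form a proper
submodule, hence vanish. For $j\le d$ the same applies to its elements acting
trivially on $W$.

(2) The Casimir relation reads $YX=(s-H)(s+H+1)$. Modulo this relation, the
elements of degree at most $m$ in the enveloping algebra are spanned by the
$(m+1)^2$ monomials $T_aH^j$ with $|a|+j\le m$. By dimension, these monomials
form a basis of $\Hh_0\oplus\Hh_1\oplus\dots\oplus\Hh_m$. The anti-automorphism
extending $\xi\mapsto-\xi$ fixes the Casimir element, so it acts on this space.
It is $(-1)^j$ on $\Hh_j$, and it sends $T_a\,p(H+\frac a2)$ to
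$(-1)^aT_a\,p(-H-\frac a2)$. This gives the description of $\E_m$. The formula
for the adjoint follows from $HT_a=T_a(H+a)$.

(3) For $\xi=v\partial-sv'$ we have
\[ \xi^m=v^m\partial^m+\Bigl(\tbinom m2-ms\Bigr)v^{m-1}v'\partial^{m-1}+\cdots, \]
and the other summands of $\E_m$ have order at most $m-2$. This proves the first
two claims. By (2), if $\mu=\sum c_az^{m+a}$ then
$\mu^*=\sum(-1)^a\bar c_az^{m-a}$.
\end{proof}

Call $M\in\E_m$ \emph{admissible} if its operator norm on $W$ is at most $1$,
and put
\[ \nu(M)=\dim\{u\in W: M^*Mu=u\}. \]
The next proposition restates the descriptions in \cite[\S4]{MN} and
\cite[\S\S2--4]{CXX}. It identifies $\overline{\mathcal M_{k,l}}$ with the set of
admissible operators.

\begin{prop}\label{dictionary}
Image equivalence classes of full ($k$,EH($l$)) harmonic maps
$\CP^1\to\Gr_n(\R^{n+2})$ correspond bijectively to admissible $M\in\E_m$ with
\[ n=2d-\nu(M), \]
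taken up to a factor of modulus one. The correspondence commutes with
rotations. The real standard map corresponds to $M=1$.
\end{prop}

\begin{proof}
We use three known facts.
\begin{itemize}
\item[(a)] A map into the quadric is EH harmonic if and only if it is harmonic,
with constant energy density, as a map into $\CP^{n+1}$
\cite[Proposition 3.1]{MN}.
\item[(b)] A non-constant harmonic map $\CP^1\to\CP^{n+1}$ of constant energy
density is a Veronese map \cite{BO,BJRW}. In particular its K\"ahler angle is
constant. If its invariants are $k$ and $l$, it has the form
$[g]\mapsto[Ege_l]$, $g\in\SU(2)$, for a linear isometric embedding
$E:W\to\C^{n+2}$.
\item[(c)] A symmetric bilinear form $B$ on $W$ satisfies $B(ge_l,ge_l)=0$ for
all $g$ if and only if it lies in the submodule
$S^{2m}\C^2\oplus S^{2m-4}\C^2\oplus\cdots$ of $W^*\otimes W^*$
\cite[\S2.3]{CXX}, \cite[\S4]{MN}.
\end{itemize}
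The map in (b) determines $E$ up to a factor of modulus one, since the orbit of
$e_l$ is connected and spans $W$. Put $B(u,v)={}^t(Eu)Ev$, and write
$B(u,v)=\beta(Mu,v)$, where $\beta(e_i,e_j)=(-1)^i\delta_{i+j,d}$ is the
invariant bilinear form. Then $B$ and $M$ have the same singular values
$\sigma_0,\dots,\sigma_d$. As $\mathrm{End}\,W$ is multiplicity-free, (c) says
that the map lies in the quadric if and only if $M\in\E_m$.

By Takagi's factorisation, $W$ has a unitary basis with
$B(v_i,v_j)=\sigma_j\delta_{ij}$. The real quadratic form
\[ |\mathrm{Re}\,Eu|^2=\tfrac12\bigl(|u|^2+\mathrm{Re}\,B(u,u)\bigr) \]
therefore has eigenvalues $\frac12(1\pm\sigma_j)$, so $M$ is admissible.
Fullness means that $\mathrm{Re}\,E:W\to\R^{n+2}$ is onto. Hence
$n+2=2(d+1)-\nu(M)$, and $B$ determines $\mathrm{Re}\,E$, and so $E$, up to
$\mathrm O(n+2)$.

Conversely, given an admissible $M$, write $\sigma_j=\cos2t_j$ with
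$0\le t_j\le\pi/4$. Put $Ev_j=a_j\cos t_j+\sqrt{-1}\,b_j\sin t_j$, where the
$a_j,b_j$ are real orthonormal vectors and $b_j$ is omitted if $t_j=0$. This
gives a full map with the prescribed $B$. Finally, $M=1$ means $B=\beta$, which
is the case of the invariant real structure.
\end{proof}

\section{A lower bound for the dimension of the target}

Since $2d-2m=4l+4$, the following theorem says that $n\ge4l+4$ whenever $M$ is
not a scalar.

\begin{thm}\label{bound}
If $M\in\E_m$ is admissible and not a scalar, then $\nu(M)\le2m$. If equality
holds, then some rotation of $M$ has a single weight.
\end{thm}

\begin{proof}
The differential operator $P=1-M^*M$ is non-zero, of twice the order of $M$.
Hence $\nu(M)\le2m$.

Assume that $\nu(M)=2m$. Then $M$ has order $m$, and $K=\ker P|_W$ is the whole
solution space of the equation $Pu=0$. Suppose that no rotation of $M$ has a
single weight. We reach a contradiction in three steps.

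\smallskip
\emph{Step 1. Every zero of $\mu$ on $\CP^1$ has even order.}
By rotation it suffices to consider $z=0$. Let $M_a$ and $M_b$, $a<b$, be the
non-zero components of $M$ of lowest and highest weight. Since $a-b<0$, the
component of lowest weight of $P$ is $-(M_b)^*M_a$. Write
\[ M_az^i=\chi_1(i)z^{i+a},\qquad (M_b)^*z^{i+a}=\chi_2(i)z^{i+a-b}. \]
Here $\chi_1,\chi_2$ are non-zero polynomials whose degrees are the orders of
the two operators, hence at most $m$.

If $u\in K$ vanishes to order exactly $i$ at $0$, then $\chi_1(i)\chi_2(i)=0$.
As $\dim K=2m$, there are $2m$ distinct such orders. Thus $\chi_1$ has degree
$m$, and all its roots are integers.

Write $M_a=T_a\,p(H+\frac a2)$, so that $p(i-s+\frac a2)$ divides $\chi_1(i)$.
If $m-a$ were odd, then $p(0)=0$, and $\chi_1$ would have the non-integral root
$(d-a)/2$. So $m+a$ is even. Since $M_a$ has order $m$, the lowest term of $\mu$
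is a non-zero multiple of $z^{m+a}$, as required.

\smallskip
\emph{Step 2. The Wronskian.}
After a rotation, and multiplication of $M$ by a constant of modulus one, we may
assume that
\[ \mu=c\prod_{j=1}^m(z-z_j)^2,\qquad
   \mu^*=(-1)^mc\prod_{j=1}^m(1+\bar z_jz)^2, \]
with $c>0$ and $\gamma=\prod(-z_j)\ne0$. Let $\rho=d+1-2m\ge0$ be the rank of
$P|_W$. Note that $\rho+m$ is odd. By Lemma \ref{operators}(3),
\[ -P=\mu\mu^*\partial^{2m}
-\tfrac12\bigl((\rho-m)\mu'\mu^*+(\rho+m)\mu(\mu^*)'\bigr)\partial^{2m-1}+\cdots. \]
By Abel's formula, the Wronskian of a unitary basis of $K$ is
\[ \omega=C\prod_{j=1}^m(z-z_j)^{\rho-m}(1+\bar z_jz)^{\rho+m},\qquad C\ne0. \]
It is a polynomial of degree $2m\rho$. If $\omega_\infty$ is its leading
coefficient, then
\begin{equation}\label{sign1}
\omega(0)\,\overline{\omega_\infty}=(-1)^m|C|^2\gamma^{2\rho}.
\end{equation}

\smallskip
\emph{Step 3. A corner minor.}
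Write $x\sim y$ if $x$ is a positive multiple of $y$. Consider the matrix of
$P|_W$ in the basis $e_0,\dots,e_d$, and its minor $\det P_{IJ}$ with rows
$I=\{0,\dots,\rho-1\}$ and columns $J=\{2m,\dots,d\}$. An empty minor is $1$.
The operator $P$ has no component of weight below $-2m$, and its component of
weight $-2m$ is $-\mu(0)\mu^*(0)Y^{2m}$. So $P_{IJ}$ is triangular and, as
$\rho\equiv m+1\pmod 2$,
\begin{equation}\label{sign2}
\det P_{IJ}\sim\bigl(-\mu(0)\mu^*(0)\bigr)^\rho\sim(-1)^{m+1}\gamma^{2\rho}.
\end{equation}

Now complete the chosen basis of $K$, written as the columns of a matrix $U$, to
a unitary matrix $(U\,|\,V)$. Since $M$ is admissible, $P|_W=V\Delta V^*$ with
$\Delta$ positive definite. Let subscripts select rows. As $\sum J-\sum I=2m\rho$
is even, Jacobi's identity for complementary minors gives
\[ \det P_{IJ}\sim\det V_I\,\overline{\det V_J}
   =\overline{\det U_{I^c}}\,\det U_{J^c}. \]
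For $i_1<\dots<i_{2m}$, the Wronskian of $e_{i_1},\dots,e_{i_{2m}}$ is a positive
multiple of the monomial of degree $i_1+\dots+i_{2m}-\binom{2m}2$. Since
$J^c=\{0,\dots,2m-1\}$ and $I^c=\{\rho,\dots,d\}$, it follows that
$\omega(0)\sim\det U_{J^c}$ and $\omega_\infty\sim\det U_{I^c}$. Therefore
$\det P_{IJ}\sim\omega(0)\overline{\omega_\infty}$, and \eqref{sign1}
contradicts \eqref{sign2}.
\end{proof}

\section{EH harmonic maps with circle symmetry}

We now study operators of a single weight $a$. The rotation interchanging $0$
and $\infty$ changes the sign of $a$, so we take $0\le a\le m$. Put
\[ h=\frac{d-a}2,\qquad w_a(y)=\prod_{j=1}^a\bigl((h+j)^2-y\bigr), \]
and call $-h,-h+1,\dots,h$ the \emph{nodes}. They are integers if $m-a$ is even,
and halves of odd integers otherwise. The \emph{profile} of
$M=X^ap(H+\frac a2)\in\E_m$ is the real polynomial $F$ defined by
\[ F(x^2)=w_a(x^2)\,|p(x)|^2,\qquad x\in\R. \]

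\begin{lemma}\label{profile}\
\begin{enumerate}
\item $M$ is admissible if and only if $F(x^2)\le1$ at all nodes $x$. Moreover,
$\nu(M)$ is the number of nodes with $F(x^2)=1$.
\item The profiles of weight $a$ are exactly the polynomials of degree at most
$m$ of the form
\[ F=w_aG\quad(m-a\text{ even}),\qquad F=y\,w_aG\quad(m-a\text{ odd}), \]
where $G$ is a polynomial that is non-negative on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $x=i-h$ we have
\[ Y^aX^az^i=\prod_{j=1}^a(i+j)(d-i-j+1)\,z^i=w_a(x^2)z^i. \]
So $M^*Me_i=F(x^2)e_i$, and this vanishes for $h<x\le h+a$. This proves (1).
By Lemma \ref{operators}(2), $p(x)$ is $q(x^2)$ or $xq(x^2)$, according to the
parity of $m-a$. The polynomials that are non-negative on $\R$ are exactly the
products $q\bar q$, which gives (2).
\end{proof}

We first settle the case of equality in Theorem \ref{bound}.

\begin{lemma}\label{threshold}
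For odd $k\ge3$, the function $\Lambda(k,l)$ is decreasing in $l$, and
$k-O(\log k)\le l_0(k)\le k-3$.
\end{lemma}

\begin{proof}
The $j$-th factor in \eqref{Lambda} is $|j-t|(2s-j-t)/(s-j)^2$, which decreases
as $s$ increases. Clearly $l_0(3)=0$, so let $m\ge3$. Put
$\Theta(s)=\binom{2s}m\binom sm^{-2}$. Using $t=\frac12$ for the lower bound and
$t(1-t)\le\frac14$ for the upper bound, we get
\[ \Theta(s)/8m^2\le\Lambda(k,l)\le\Theta(s)/4m. \]
For $l=k-3$ we have $s=3m/2$, and Stirling's formula gives
$\Theta(s)=\sqrt{\pi m/3}\;e^{\theta/m}$ with $|\theta|<1$. Hence
$\Lambda(k,k-3)<1$. For large $m$ and $m<s\le3m/2$,
\[ \frac{\Theta(s+1)}{\Theta(s)}\le
   \left(\frac{2(s+1-m)}{2s+1-m}\right)^2\le\frac12, \]
which gives the lower bound for $l_0(k)$.
\end{proof}

\begin{prop}\label{equality}
There is a non-scalar admissible $M\in\E_m$ with $\nu(M)=2m$ if and only if
$k\ge3$ is odd and $l\ge l_0(k)$. After a rotation, any such $M$ has weight $0$
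and profile $1-\prod_{j=0}^{m-1}(1-y/x_j^2)$, where the $x_j$ are distinct
positive nodes.
\end{prop}

\begin{proof}
Let $M$ be such an operator. By Theorem \ref{bound} we may assume that it has a
single weight $a\ge0$. Its profile $F$ is non-constant of degree at most $m$,
and $F(x^2)=1$ at $2m$ nodes. Hence
\[ 1-F=C\,\Omega,\qquad \Omega(y)=\prod_{j=0}^{m-1}(1-y/x_j^2), \]
with $C\ne0$ and nodes $x_0>\dots>x_{m-1}>0$.

Suppose that $m-a$ is even. Then $0$ is a node, so $C>0$, and $F(y)\to-\infty$
as $y\to-\infty$. This is impossible, since $F=w_aG\ge0$ for $y\le0$. Thus $m-a$
is odd, $F(0)=0$ and $C=1$.

Suppose next that $a\ge1$. Then $F((h+1)^2)=0$, that is,
\[ \prod_j\bigl((2x_j)^2-(2h+2)^2\bigr)=\prod_j(2x_j)^2. \]
The integers $2x_j$ and $2h+2$ are odd, so the left side is even and the right
side is odd. Thus $a=0$, $h=s$ and $m$ is odd.

By Lemma \ref{profile}, $\Omega\le1$ on $[0,\infty)$ and $\Omega(s^2)\ge0$. As
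$\Omega$ is negative beyond $x_0^2$, we get $x_0=s$. Also $2m\le d+1$. If
equality held here, then $m\ge3$ and the $x_j$ would be all the positive nodes.
Euler's product for the cosine would give
\[ \Omega(4)=\cos(2\pi)\prod_{j>m}\bigl(1-4/(j-\tfrac12)^2\bigr)^{-1}>1. \]
So $2m\le d-1$, which means $l\ge(k-3)/2$. Put
\[ \Omega_0(y)=\prod_{j=0}^{m-1}\bigl(1-y/(s-j)^2\bigr). \]
Since $x_0=s$ and $x_j\le s-j$, comparison of factors gives
$0\le\Omega_0(x^2)\le\Omega(x^2)\le1$ for $s-1\le x\le s$. Hence
$\Lambda(k,l)\le1$ and $l\ge l_0(k)$.

Conversely, let $k\ge3$ be odd and $l\ge l_0(k)$, so that $\Lambda(k,l)\le1$. We
claim that $\Omega_0(x^2)\le1$ for all $x\ge0$. This is clear if $x\le s-m+1$ or
$x\ge s$. Otherwise $x=s-u$ with $0\le u\le m-1$. The function
$\psi(u)=\prod_{j=0}^{m-1}|u-j|$ satisfies $\psi(m-1-u)=\psi(u)$, and
\[ \psi(u)=\frac u{m-u}\,\psi(u-1)\le\psi(u-1)\qquad(1\le u\le m/2). \]
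So there is $t\in[0,1]$ with $t\le u$ and $\psi(u)\le\psi(t)$. Since also
$0<2s-j-u\le2s-j-t$, we obtain $|\Omega_0(x^2)|\le\Lambda(k,l)$, proving the
claim.

For $y\le0$ we have $\Omega_0(y)\ge1$. Thus $(1-\Omega_0)/y\ge0$ on $\R$, and
$1-\Omega_0$ is a profile of weight $0$. Finally, $\Omega_0(x^2)$ vanishes at
$2m$ nodes and is positive at the others.
\end{proof}

Next we realise the smaller values of $\nu$. For an integer $r\ge0$ and
$0\le\delta<1$ define the polynomial of odd degree
\[ R_{r,\delta}(y)=\prod_{j=1}^r(y-j^2)\cdot
\begin{cases} y+\delta,& r\text{ even},\\ y^2-\delta^2,& r\text{ odd}.\end{cases} \]
Then $R_{r,0}(x^2)=x^{\kappa}\prod_{j=-r}^r(x-j)$, where $\kappa$ is $1$ or $3$.
For integers $0\le J\le N$ we shall use the estimate
\begin{equation}\label{gamma}
\prod_{j=-N}^N|x-j|\le\frac1\pi\,(N+J)!\,(N-J)!\qquad(0\le x\le J).
\end{equation}
Indeed, the left side equals $\pi^{-1}|\sin\pi x|\,\Gamma(N+1+x)\Gamma(N+1-x)$,
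and the product of gamma functions is even and logarithmically convex in $x$.

\begin{prop}\label{existence}
Let $m\ge1$ and $0\le\nu\le2m-1$. Assume that $\nu\le d+1$ if $m$ is even, and
that $\nu\le d$ if $m$ is odd. Then some admissible $M\in\E_m$ has
$\nu(M)=\nu$.
\end{prop}

\begin{proof}
Put $r=\lfloor\nu/2\rfloor\le m-1$. Take $\delta=0$ if $\nu$ is odd, and
$\delta>0$ small if $\nu$ is even.

Let $m$ be even. We use weight $0$, so that $r\le h=s$. Define
\[ R(y)=(y+\delta)\prod_{j=s-r+1}^{s'}(j^2-y), \]
where $s'\in\{s,s+1\}$ is chosen so that $j$ takes an odd number of values. Then
$R$ has even degree at most $m$, and leading coefficient $-1$. So, for all small
$\varepsilon>0$,
\begin{equation}\label{evenprofile}
F=1-\varepsilon R
\end{equation}
is non-negative on $\R$ and is a profile. At the nodes $R(x^2)\ge0$, with
equality exactly when $|x|>s-r$ or $x=\delta=0$. These are $\nu$ nodes.

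Let $m$ be odd. We use weight $1$, so that $r\le h=(d-1)/2$ and $w_1=y_*-y$,
where $y_*=(h+1)^2$. The polynomial $R=R_{r,\delta}$ has degree at most $m$. It
is non-positive for $y\le-\delta$ and increasing for $y\ge r^2$. By
\eqref{gamma} with $N=J=r$, on $[0,r^2]$ we have
\[ |R_{r,0}|<(r+1)^{\kappa}(2r+1)!=R_{r,0}((r+1)^2)\le R_{r,0}(y_*). \]
Hence, for small $\delta$, we have $R<R(y_*)$ on $[-\delta,r^2]$. It follows
that $F=1-R/R(y_*)$ has the sign of $w_1$ on all of $\R$, so $F$ is a profile.
At the nodes $R(x^2)\ge0$, with equality exactly when $1\le|x|\le r$ or
$x=\delta=0$. Again these are $\nu$ nodes.
\end{proof}

\section{Maps of odd degree into the smallest quadric}

In this section $k$ is odd. The value $n=d-1$ occurs if and only if $\E_m$
contains a unitary operator on $W$. Our first construction joins two shifts into
a cyclic one.

\begin{lemma}\label{shift}
Let $a\ge1$ be odd, with $h=(d-a)/2\ge2l+2$. Then there is $M_a\in\E_m$ of
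weight $a$ such that $|M_ae_i|=1$ for $0\le i\le d-a$.
\end{lemma}

\begin{proof}
Let $R=R_{h,0}$. Let $G$ be the polynomial of degree less than $\deg R$ which
interpolates $1/w_a$ at the zeros of $R$, counted with multiplicity. Then
\[ \deg G\le2\lceil h/2\rceil\le2h-2l-2=m-a, \]
and $(w_aG)(x^2)=1$ at every node. By Lemma \ref{profile}, it suffices to show
that $G\ge0$ on $\R$. Write
\[ w_aG=1-RL. \]
Here $\deg L<a$, and $L$ interpolates $1/R$ at $(h+1)^2,\dots,(h+a)^2$.

All derivatives of $1/w_a$ are positive on $[0,h^2]$. Newton's interpolation
formula therefore gives $G(y)>0$ for $y\ge h^2$.

The derivatives of $1/R$ alternate in sign on $(h^2,\infty)$, so Newton's
formula gives $L(y)>0$ for $y\le0$. There $R\le0$ and $w_a>0$, whence $G>0$.

Finally let $y=x^2$ with $0\le x\le h$. Put $N=h+a$ and $Q=Rw_a$, so that
$|Q(x^2)|=x^{\kappa}\prod_{j=-N}^N|x-j|$. Lagrange's formula reads
\[ R(y)L(y)=\sum_{j=h+1}^N\frac{Q(y)}{Q'(j^2)(y-j^2)},\qquad
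   |Q'(j^2)|=\tfrac12j^{\kappa-1}(N+j)!\,(N-j)!. \]
The terms alternate in sign and decrease in modulus, so the sum is bounded in
modulus by its first term. By \eqref{gamma} with $J=h+1$,
\[ |R(y)L(y)|\le\frac{2x}{\pi\bigl((h+1)^2-x^2\bigr)}\le\frac1\pi. \]
Thus $G(y)>0$ in this range as well.
\end{proof}

\begin{prop}\label{unitary}
If $k\ge6l+9$ is odd, or if $(k,l)=(7,0)$, then $\E_m$ contains a unitary
operator.
\end{prop}

\begin{proof}
In the first case $d+1\ge8l+10$, so $d+1=a+b$ with odd $a,b\ge4l+5$. Lemma
\ref{shift} applies to both $a$ and $b$. The operator $M_a+(M_b)^*\in\E_m$ sends
each $e_i$ to a unit multiple of $e_{i+a}$, with indices modulo $d+1$. So it is
unitary.

For $(k,l)=(7,0)$, let $B=(B_{ij})_{0\le i,j\le7}$ be the symmetric matrix whose
non-zero entries with $i\le j$ are
\begin{align*}
B_{03}=-B_{47}&=\sqrt{42/91}, & B_{07}=B_{34}&=7/\sqrt{91},\\
B_{56}=-B_{12}&=\sqrt{10/91}, & B_{16}=B_{25}&=-9/\sqrt{91}.
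\end{align*}
It is orthogonal. Since $42\cdot35=10\cdot7\cdot21$ and $7(1+35)=9(7+21)$,
\[ \sum_{i,j}B_{ij}\tbinom7i^{1/2}\tbinom7j^{1/2}t^{i+j}=0. \]
So $B$ vanishes on the Veronese curve $[ge_0]$, and the operator associated
with $B$ in the proof of Proposition \ref{dictionary} is a unitary element of
$\E_5$.
\end{proof}

For large degrees, weight $0$ gives a better constant. The density $\phi$ below
is, up to normalisation, a limiting density of zeros of discrete Chebyshev
polynomials, found by Rakhmanov \cite{Rak}.

\begin{prop}\label{asymptotic}
Let $c>2+2\sqrt2$. If $k\ge cl$ is odd and large enough in terms of $c$, then
$\E_m$ contains a unitary operator.
\end{prop}

\begin{proof}
Put $N=(d+1)/2$. Since $1+2/c<\sqrt2$, there is $\varepsilon>0$, depending only
on $c$, with $(\sqrt2+2\varepsilon)N\le m$ for large $k$. For large $N$ we shall
construct a polynomial $\Omega$ of degree at most $(\sqrt2+2\varepsilon)N$, with
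$\Omega(0)=1$ and $\Omega\le1$ on $[0,\infty)$, whose roots are all positive and
include $(j-\frac12)^2$ for $1\le j\le N$. By Lemma \ref{profile}, $1-\Omega$ is
then the profile of a unitary operator of weight $0$.

Let $b=1/\sqrt2$, let $\lambda(u,t)=\log|1-u^2/t^2|$, and for $|t|<1$ put
\[ \phi(t)=\frac4\pi\int_0^{\min\{b,\sqrt{1-t^2}\}}
   \frac{d\tau}{\sqrt{1-\tau^2-t^2}}
   =\frac4\pi\arcsin\min\Bigl\{1,\frac b{\sqrt{1-t^2}}\Bigr\}. \]
Then $0\le\phi(t)-1=O(t^2)$, $\phi=2$ on $[b,1)$, and $\int_0^1\phi=\sqrt2$. The
first expression exhibits $\phi$ as a superposition of the arcsine distributions
of intervals containing $[-b,b]$. Each has constant logarithmic potential on its
interval, so
\[ \int_0^1\lambda(u,t)\phi(t)\,dt=0\qquad(0\le u\le b). \]
The substitution $t=u\tau$ shows that
$\int_0^\eta t^2|\lambda(u,t)|\,dt=O(\eta u^2)$, uniformly in $u,\eta>0$. Hence,
for a small fixed $\eta>0$, the measure
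$\sigma=(\phi-1)1_{[\eta,1]}\,dt+\varepsilon\delta_1$ satisfies
\begin{equation}\label{potential}
u^{-2}\int_{[0,1]}\lambda(u,t)\,(dt+d\sigma(t))\le-\varepsilon/2
\qquad(0<u\le b).
\end{equation}

Choose multisets $Z_N\subset[\eta,1]$ consisting of the points $(j-\frac12)/N$
in $(b,1)$, an even number of copies of $1$, and some points of $[\eta,b]$. We
can do so in such a way that $N+|Z_N|$ is odd and the measures
$\sigma_N=N^{-1}\sum_{t\in Z_N}\delta_t$ converge weakly to $\sigma$. Define
\[ \Omega(y)=\prod_{j=1}^N\Bigl(1-\frac y{(j-\frac12)^2}\Bigr)
   \prod_{t\in Z_N}\Bigl(1-\frac y{N^2t^2}\Bigr). \]
Its degree is odd, and at most $(\sqrt2+2\varepsilon)N$ for large $N$. Its roots
beyond $b^2N^2$ have even multiplicity, so $\Omega(y)\le0$ for $y\ge b^2N^2$.

Now let $y=N^2u^2$ with $0<u\le b$. The first product equals
\[ \cos(\pi Nu)\exp\Bigl(-\sum_{j>N}\lambda\bigl(u,(j-\tfrac12)/N\bigr)\Bigr). \]
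Since $-\lambda(u,\cdot)$ is convex on $[1,\infty)$, the exponent is at most
$-N\int_1^\infty\lambda\,dt=N\int_0^1\lambda\,dt$. Thus
\[ \frac{\log|\Omega(N^2u^2)|}{Nu^2}\le
   u^{-2}\int_{[0,1]}\lambda(u,t)\,(dt+d\sigma_N(t)). \]
The function $u^{-2}\int_0^1\lambda\,dt$ extends continuously to $[0,b]$. The
kernel $u^{-2}\lambda(u,t)$ extends to an upper semicontinuous function on
$[0,b]\times[\eta,1]$, continuous near $u=0$. By weak convergence and
\eqref{potential}, the right side has upper limit at most $-\varepsilon/2$ along
any convergent sequence of points $u_N$. By compactness it is negative on all of
$(0,b]$ for large $N$. So $\Omega\le1$ on $[0,b^2N^2]$.
\end{proof}

\section{Range of dimensions, and rigidity of the real standard map}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Let $M$ be the operator of $f$, so that $n=2d-\nu(M)$. If $\nu(M)=0$ we are in
case (1). If $M$ is a scalar and $\nu(M)>0$, then $m\ge0$ is even and
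$\nu(M)=d+1$, which is case (2).

Otherwise $M$ is not a scalar, and $\nu(M)\le2m$ by Theorem \ref{bound}. If
$\nu(M)=2m$, Proposition \ref{equality} gives case (3). If $\nu(M)\le2m-1$, then
$n\ge4l+5$. Then either $n\ge d$, which is case (1), or $n=d-1$. The latter
forces $k\ge2l+6$, and is case (2) or (4).

Conversely, $M=0$ gives $n=2d$, and Proposition \ref{existence} gives the rest
of (1). Case (2) is realised by $M=1$, and case (3) by Proposition
\ref{equality}. The assertions about (4) are Propositions \ref{unitary} and
\ref{asymptotic}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
(1) A full map always has $n\ge d-1$, so a ($k$,EH($l$)) harmonic map into
$\Gr_{d-1}(\R^{d+1})$ is full, and its operator is unitary. If this operator is
not a scalar, then $d+1\le2m$ by Theorem \ref{bound}. For even $k$ this means
$k\ge2l+6$.

If $k\ge2l+6$, then $d+1\le2m-1$. With $\nu=d+1$, formula \eqref{evenprofile}
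gives a unitary $M_\varepsilon\in\E_m$ for every small $\varepsilon>0$. Its order
is $j=\deg R$, and its leading coefficient is $\sqrt\varepsilon\,z^j$ up to a
factor of modulus one. The norm of its $\Hh_j$-component is therefore a fixed
non-zero multiple of $\sqrt\varepsilon$. This norm is unchanged by rotations and
by factors of modulus one, so the corresponding maps are pairwise inequivalent.

(2) Here $\nu(M)=2m$. By Proposition \ref{equality} we may rotate $M$ into the
form $Hq(H^2)$, with only finitely many possible profiles $y\,q\bar q$. Each
profile leaves finitely many choices of $q$, up to a factor of modulus one.
Since $M$ commutes with $H$, the form $B$ is invariant under the circle
generated by $\sqrt{-1}H$. As $B$ determines $E$ up to a unique element of
$\mathrm O(n+2)$, the map is equivariant under this circle.
\end{proof}

\begin{rem}
The rigidity argument of \cite[\S6]{MN} deforms the real standard map while
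keeping its space of sections equal to the invariant real form of $W$. By Main
Theorem \ref{main2}, this restriction can be dropped when $k\le2l+4$, and cannot
be dropped when $k\ge2l+6$.
\end{rem}

\section{Applications}

The maps with $l=0$ are the holomorphic embeddings which are isometric up to a
constant factor. Since $l_0(3)=0$ and $l_0(k)\ge1$ for odd $k\ge5$, Main Theorem
\ref{main1} completes the existence theorem of \cite{CXX}.

\begin{cor}
Let $k,n\ge1$. The quadric $\Gr_n(\R^{n+2})$ contains a full holomorphic
two-sphere of degree $k$ and constant curvature if and only if $k-1\le n\le2k$
and
\[ (k,n)\notin\{(1,1),\,(2,2),\,(2,3),\,(3,2),\,(3,3),\,(4,4),\,(5,4)\}. \]
\end{cor}

Our last statement has no EH hypothesis. It is the only one that depends on the
preprints \cite{JJ1,JJ2}. Their classification (\cite[Theorem 1.1]{JJ1},
\cite[Theorems 8.1 and 9.1]{JJ2}) shows that a full minimal two-sphere of
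constant curvature in $\Gr_n(\R^{n+2})$ is of one of two kinds. Either it is
minimal in $\CP^{n+1}$, or its two-planes are spanned by two Bor\r{u}vka spheres,
one of them possibly constant, in complementary orthogonal subspaces of odd
dimensions. Give the quadric the metric induced by the Fubini--Study metric of
holomorphic sectional curvature $4$.

\begin{cor}
Let $n$ be odd. The curvatures of the full minimal two-spheres of constant
curvature in $\Gr_n(\R^{n+2})$ are exactly the numbers
\[ \frac4{k+2l(k+l+1)}, \]
where $k\ge2$ and $l\ge0$ are integers such that
\[ n=k+2l-1\qquad\text{or}\qquad\max\{k+2l,\,4l+5\}\le n<2k+4l. \]
\end{cor}

\begin{proof}
Spheres of the second kind have $n$ even. Those of the first kind become
($k$,EH($l$)) harmonic maps after a conformal change of parameter, and the
displayed number is the curvature of the corresponding Veronese map
\cite{BJRW}. Now apply Main Theorem \ref{main1}, noting that $n$ is even in cases
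(3) and (4).
\end{proof}

\end{document}
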